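\documentclass[12pt]{article}
\usepackage[total={6.5in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\divv}{div}

\title{Suppression of supercritical chemotactic blowup\\ by buoyancy in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-dimensional fully parabolic Keller-Segel system with sensitivity $\rho(1+\rho)^{-\alpha}$ has the critical exponent $\alpha=1/3$: solutions are bounded above this value and can blow up below it. The same condition $\alpha>1/3$ appears in the theory of the system coupled to a Stokes flow, and it has remained open whether interaction with a fluid can lower the critical exponent. We prove that it can. If both the cells and the chemical are transported by a buoyancy-driven Darcy flow, then all solutions are globally regular and uniformly bounded for every $\alpha>1/5$. This holds in every smooth bounded domain, for data of any size, and for every nonzero coupling strength.
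\end{abstract}

\section{Introduction}

In many nonlinear parabolic equations, the boundary between regularity and blowup is set by the scaling of a conserved quantity. Incompressible transport can help diffusion, and it is known to prevent blowup for given data when it is strong enough. It is much less clear whether a flow of fixed strength can move the boundary itself, so that a supercritical equation becomes regular for all data. The purpose of this paper is to show that this happens in a standard three-dimensional model of chemotaxis.

The fully parabolic Keller-Segel system \cite{KS} for a cell density $\rho$ and a chemical signal $c$ reads
\begin{equation}\label{ks}
\p_t\rho=\Delta\rho-\divv(S(\rho)\nabla c),\qquad \p_tc=\Delta c-c+\rho .
\end{equation}
The model sensitivity is $S(\rho)=\rho(1+\rho)^{-\alpha}$, where $\alpha\ge0$ measures how crowding weakens the response of the cells. In three dimensions, the mass-critical value is $\alpha=1/3$. Under Neumann boundary conditions, all solutions are bounded if $\alpha>1/3$, while for every $\alpha<1/3$ there are unbounded solutions in a ball \cite{HW,Wvol}. For $0\le\alpha<1/3$, blowup can occur in finite time; see \cite{CS,CF} and the references there.

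Cells usually live in a fluid, which carries them and which they set in motion by their weight. For \eqref{ks} coupled in this way to the three-dimensional Stokes system, Wang and Xiang \cite{WX} proved global boundedness when $\alpha>1/2$. Winkler \cite{W18} asked whether fluid interaction affects regularity in this model, and proved boundedness for Stokes flow in the whole range $\alpha>1/3$. Under the same condition, Ke and Zheng \cite{KZ} constructed global weak solutions for Navier-Stokes flow. These results say that the fluid does no harm. They leave open the other half of the question: can a fluid make the system regular for some $\alpha<1/3$? In the negative direction, Li and Zhou \cite{LZ} showed that blowup survives the coupling to Navier-Stokes flow in the parabolic-elliptic model with $\alpha=0$ in $\R^3$.

Most results in which a flow does prevent chemotactic blowup need a large parameter that is chosen after the data. It is the amplitude of a mixing or shear flow in \cite{KX,BH}, and also in the fully parabolic results \cite{He,CCWZ}. It is the strength of buoyancy in \cite{HK,Hu}. The first exception was found by Hu, Kiselev and Yao \cite{HKY}. They proved that the parabolic-elliptic Keller-Segel equation in a two-dimensional periodic channel is globally regular once it is coupled to Darcy's law by buoyancy of any nonzero strength. Kiselev and Sarsam \cite{KSa} extended this to a large class of planar domains with connected horizontal sections. These two works are the closest to ours. In both of them the equation is mass-critical, and the chemical is not transported by the flow.

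We study the following system in a bounded connected domain $\Omega\subset\R^3$ with smooth boundary and outer normal $\nu$:
\begin{equation}\label{sys}
\begin{cases}
\p_t\rho+u\cdot\nabla\rho=\Delta\rho-\divv(S(\rho)\nabla c),\\
\p_tc+u\cdot\nabla c=\Delta c-c+\rho,\\
u+\nabla\Pi=-g\rho e_3,\quad \divv u=0,\\
\p_\nu\rho=\p_\nu c=u\cdot\nu=0\ \text{ on }\p\Omega,\qquad (\rho,c)|_{t=0}=(\rho_0,c_0).
\end{cases}
\end{equation}
The third line is Darcy's law, with pressure $\Pi$ and buoyancy parameter $g\in\R$. We assume that
\begin{equation}\label{Scond}
S\in C^\infty([0,\infty)),\qquad S(0)=0,\qquad |S(s)|\le K(1+s)^{1-\alpha}\quad\text{for } s\ge0 .
\end{equation}
Our main result answers the question above in the affirmative.

\begin{thm}\label{main}
Suppose that $g\neq0$ and that \eqref{Scond} holds with $\alpha>1/5$. For any nonnegative $\rho_0,c_0\in C^\infty(\overline\Omega)$, the system \eqref{sys} has a unique global solution. It is smooth in $\overline\Omega\times(0,\infty)$ and satisfies
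\[
\sup_{t\ge0}\big(\|\rho(\cdot,t)\|_{L^\infty}+\|c(\cdot,t)\|_{L^\infty}\big)<\infty .
\]
\end{thm}

\begin{rmk}\rm
Let $\Omega$ be a ball and $S(\rho)=\rho(1+\rho)^{-\alpha}$ with $1/5<\alpha<1/3$. For $g=0$ we have $u=0$, and \eqref{sys} reduces to \eqref{ks}, which has solutions that blow up. For every other $g$ there are none.
\end{rmk}

\begin{rmk}\rm
1. No convexity of $\Omega$ and no condition on its horizontal sections is needed.\\[0.1cm]
2. We do not claim that $1/5$ is the new critical exponent. The range $0\le\alpha\le1/5$, which contains the classical sensitivity, is not covered.\\[0.1cm]
3. The proof depends on Darcy's law and gives no improvement for Stokes flow.
\end{rmk}

The guiding idea is that of \cite{HKY}, which builds on \cite{KY}: the potential energy $\int_\Omega\rho x_3\,dx$ is bounded, and a density that is not horizontally stratified keeps spending it. A scaling count shows how far this might reach. Put $q=1-\alpha$. Chemotaxis balances diffusion in a lump of size $\lambda$ when $\rho\sim\lambda^{-2/q}$, and the lump evolves in time $\lambda^2$. Since the Darcy velocity is comparable to $\rho$, the energy spent is of order $\iint\rho^2\sim\lambda^{5-4/q}$. If $q<4/5$, that is, if $\alpha>1/5$, this cost diverges as $\lambda\to0$.

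Two obstacles stand between this heuristic and a proof. The first is the transport of the chemical. Estimates of $\nabla c$ by the usual energy or semigroup methods involve $u$, and the potential energy controls $u$ only in $L^2_{t,x}$, which is far too weak. We construct instead homogeneous functions of $\rho$ and $c$ whose integrals do not feel the flow and still dissipate both gradients (Lemma \ref{entropy}). Functionals of the form $\int\rho^p\varphi(c)$ are a familiar tool when $c$ is small \cite{Tao}. Here saturation lets us dispense with any bound on $c$.

The second obstacle is supercriticality. In \cite{HKY} it suffices to improve the constant in Nash's inequality, whereas we must improve the scaling. We show that, on interior balls and up to a logarithm, $\rho$ concentrates no more than $u$ is allowed to as an $L^2$ function, apart from a term controlled by the mass (Proposition \ref{strat}). Such a bound cannot hold up to the boundary, since a thin layer resting on a flat floor generates almost no flow. We remove that layer by a Hardy-type estimate in which the thickness depends on the solution (Lemma \ref{layer}).

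We know of no earlier result in which an arbitrarily weak fluid coupling removes blowup for all data from a three-dimensional, or from a mass-supercritical, chemotaxis system.

\section{Preliminaries}

\subsection{Notation and conventions}
Condition \eqref{Scond} becomes weaker as $\alpha$ decreases, so we assume from now on that $1/5<\alpha\le1/4$. We set
\begin{equation}\label{exps}
q=1-\alpha\in\Big[\frac34,\frac45\Big),\qquad \gamma=\frac{2\alpha}{q}\in\Big(\frac12,\frac23\Big],
\end{equation}
and work with the variables
\[
n=1+\rho,\qquad v=1+c,\qquad w=v^{1/\alpha},\qquad W=n+w .
\]
All four are at least $1$. Writing $S$ for $S(\rho)$, we have $|S|\le Kn^q$ and
\begin{equation}\label{nv}
\p_tn+u\cdot\nabla n=\divv(\nabla n-S\nabla v),\qquad \p_tv+u\cdot\nabla v=\Delta v-v+n .
\end{equation}
Let $U=-u/g$ and $A(t)=\|U(\cdot,t)\|_{L^2}$. Taking the curl of Darcy's law gives
\begin{equation}\label{curl}
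\p_in=\p_iU_3-\p_3U_i,\qquad i=1,2,
\end{equation}
and testing it with $u$ gives
\begin{equation}\label{work}
\int_\Omega\rho u_3\,dx=-gA^2 .
\end{equation}

Large constants are denoted by $C$ and small positive ones by $\kappa$. They may depend on $\Omega$, $\alpha$, $K$, $g$, the initial data and the exponents under discussion. They never depend on time or on the lifespan of the solution. Dependence on a small parameter $\eps$ is indicated by writing $C(\eps)$.

\subsection{Geometry and standard inequalities}
Let $\delta(x)=\operatorname{dist}(x,\p\Omega)$. Fix $R\in(0,1/2]$ such that $\delta$ is smooth on $\{x\in\overline\Omega:\delta\le R\}$ and every boundary point is touched by an interior ball of radius $R$. For each $x\in\Omega$ there is then a point $x^*$ with
\begin{equation}\label{ball}
B(x^*,R)\subset\Omega,\qquad |x-x^*|=R-\min(\delta(x),R).
\end{equation}
Smoothness of the boundary also gives
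\begin{equation}\label{collar}
\big|B(x,h)\cap\{y\in\Omega:\delta(y)<s\}\big|\le Ch^2s,\qquad 0<h,s\le1 .
\end{equation}
If $O$ is a ball in $\R^k$ and $f\in W^{1,1}(O)$, then by \cite[Lemma 7.16]{GT}
\begin{equation}\label{pot}
|f(x)|\le\frac1{|O|}\int_O|f|\,dy+C(k)\int_O\frac{|\nabla f(y)|}{|x-y|^{k-1}}\,dy
\end{equation}
for almost every $x\in O$, and for every $x\in O$ if $f$ is smooth.

The Helmholtz projection is bounded on $L^\ell(\Omega)$ for $1<\ell<\infty$ \cite{FM}, so $\|u\|_{L^8}\le C\|\rho\|_{L^8}$. For $0<t\le1$ the Neumann heat semigroup satisfies (see \cite[Lemma 1.3]{Wagg})
\begin{equation}\label{semi}
\begin{aligned}
\|e^{t\Delta}\divv f\|_{L^\infty}&\le Ct^{-7/8}\|f\|_{L^4},&\qquad \|e^{t\Delta}f\|_{L^\infty}&\le Ct^{-3/2}\|f\|_{L^1},\\
\|e^{t\Delta}f\|_{W^{1,8}}&\le Ct^{-11/16}\|f\|_{L^4},& \|e^{t\Delta}f\|_{W^{1,8}}&\le C\|f\|_{W^{1,8}} .
\end{aligned}
\end{equation}

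\section{Local well-posedness and conditional regularity}

The local theory follows the usual scheme for chemotaxis systems, as in \cite{HW}, so we are brief.

\begin{thm}\label{lwp}
For data as in Theorem \ref{main}, there are $T_*\in(0,\infty]$ and a unique maximal solution $(\rho,c)\in C([0,T_*);C(\overline\Omega)\times W^{1,8}(\Omega))$ of \eqref{sys}. It is nonnegative, and smooth for $t>0$. If $T_*<\infty$, then $\|\rho\|_{L^\infty}+\|c\|_{W^{1,8}}$ is unbounded on $[0,T_*)$.
\end{thm}

\begin{proof}
Extend $S$ smoothly to $\R$, regard $u$ as a linear function of $\rho$, and consider
\begin{equation}\label{duh}
\begin{aligned}
\rho(t)&=e^{t\Delta}\rho_0-\int_0^te^{(t-s)\Delta}\divv\big(\rho u+S(\rho)\nabla c\big)(s)\,ds,\\
c(t)&=e^{t(\Delta-1)}c_0+\int_0^te^{(t-s)(\Delta-1)}(\rho-u\cdot\nabla c)(s)\,ds .
\end{aligned}
\end{equation}
The expressions $\rho u+S(\rho)\nabla c$ and $\rho-u\cdot\nabla c$ define maps from $C(\overline\Omega)\times W^{1,8}$ to $L^4$ that are Lipschitz on bounded sets. By \eqref{semi}, the contraction principle applies on a time interval whose length depends only on a bound for $\|\rho_0\|_{L^\infty}+\|c_0\|_{W^{1,8}}$. This gives existence, uniqueness and the last assertion.

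The flux in the first equation lies locally in $L^\infty_tL^8_x$, so $\rho$ is H\"older continuous for $t>0$. Schauder estimates, applied repeatedly to $\Pi$, $c$ and $\rho$ in this order, give smoothness. Since $S(0)=0$, the comparison principle gives $\rho\ge0$, and then $c\ge0$.
\end{proof}

\begin{cor}\label{crit}
If $\|\rho\|_{L^8}$ is bounded on $[0,T_*)$, then $T_*=\infty$ and $\|\rho\|_{L^\infty}+\|c\|_{W^{1,8}}$ is bounded on $[0,\infty)$.
\end{cor}

\begin{proof}
The norms $\|u\|_{L^8}$ and $\|S(\rho)\|_{L^8}$ are bounded. Testing the equation for $c$ with $c^3$ shows that $\|c\|_{L^4}$ is bounded too. Let $y(t)=\|c(t)\|_{W^{1,8}}$. Starting \eqref{duh} at a time $t_0$, we find for $0<t-t_0\le1$ that
\[
y(t)\le C(t-t_0)^{-11/16}+C\int_{t_0}^t(t-s)^{-11/16}(1+y(s))\,ds .
\]
When $t_0=0$, the first term may be replaced by a constant. The singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Henry}, used with $t_0=\max(0,t-1)$, shows that $y$ is bounded. Hence $\rho u+S(\rho)\nabla c$ is bounded in $L^4$. The first formula in \eqref{duh}, started at the same $t_0$, now bounds $\|\rho\|_{L^\infty}$, and Theorem \ref{lwp} gives $T_*=\infty$.
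\end{proof}

\section{Energy estimates}

From now on we consider the maximal solution at times $0<t<T_*$. Until Proposition \ref{potential}, we use only that $u$ is divergence free and tangent to the boundary.

\begin{prop}\label{mass}
The quantity $M=\int_\Omega n\,dx$ is constant in time. For every $0<s<3\alpha$ we have $\int_\Omega W^s\,dx\le C$.
\end{prop}

\begin{proof}
The first claim follows by integrating \eqref{nv}. For the second we use Nash's argument \cite{Nash}. Let $\mathcal U(t,\tau)$ be the solution operator of $\p_tf+u\cdot\nabla f=\Delta f-f$ with Neumann conditions. Its norm on each $L^\ell$ is at most $e^{-(t-\tau)}$. By Nash's inequality,
\[
\frac{d}{dt}\|f\|_{L^2}^2=-2\|f\|_{H^1}^2\le-\kappa\|f\|_{L^2}^{10/3}\|f\|_{L^1}^{-4/3},
\]
so $\|\mathcal U(t,\tau)\|_{L^1\to L^2}\le C(t-\tau)^{-3/4}$. The adjoint equation has the same form, and therefore $\|\mathcal U(t,\tau)\|_{L^1\to L^\infty}\le C(t-\tau)^{-3/2}$. Interpolation and Duhamel's formula give
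\[
\|v(t)\|_{L^\ell}\le\|v(0)\|_{L^\ell}+CM\int_0^\infty e^{-\tau/\ell}\tau^{-\frac32(1-\frac1\ell)}\,d\tau\le C,\qquad 1\le\ell<3 .
\]
It remains to note that $W^s\le n+v^{s/\alpha}$, because $s<1$.
\end{proof}

For a smooth function $F(n,v)$, the transport terms drop out of the evolution of $\int_\Omega F\,dx$. Integration by parts in \eqref{nv} gives
\begin{equation}\label{dF}
\frac{d}{dt}\int_\Omega F\,dx+\int_\Omega Q(\nabla n,\nabla v)\,dx=\int_\Omega F_v\,(n-v)\,dx,
\end{equation}
where
\[
Q(\xi,\zeta)=F_{nn}|\xi|^2+(2F_{nv}-SF_{nn})\,\xi\cdot\zeta+(F_{vv}-SF_{nv})|\zeta|^2 .
\]
The next lemma provides functions $F$ for which $Q$ is positive definite.

\begin{lem}\label{entropy}
For every $p>1$ there is a smooth function $F$ on $[1,\infty)^2$ such that
\begin{equation}\label{Fsize}
\kappa W^p\le F\le CW^p,\qquad |F_v|\le CW^{p-\alpha},
\end{equation}
and such that, whenever $|S|\le Kn^q$ and $\xi,\zeta\in\R^3$,
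\begin{equation}\label{Qpos}
Q(\xi,\zeta)\ge\kappa\Big(\frac{W^{p-1}}{n}|\xi|^2+W^{p-2\alpha}|\zeta|^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix a nonnegative $\Phi\in C_c^\infty([0,2))$ with $\Phi(s)=s^2$ on $[0,1]$. For large constants $b$ and $L$, define
\[
F=n^p-\Gamma+J+Lw^p,\qquad \Gamma=n^{1/2}w^{p-1/2},\qquad J=\frac{n^p}{b}\,\Phi\Big(\frac{bv}{n^\alpha}\Big).
\]
The term $J$ supplies convexity in $v$ where $w\ll n$, and $-\Gamma$ supplies extra convexity in $n$ where $n\ll w$. Until $b$ and $L$ are fixed, all constants are independent of them. Put
\[
H=\frac{n^p+\Gamma}{n^2},\qquad Z=W^{p-2\alpha}.
\]
Since $2\alpha\le1/2<p-1/2$, we have
\begin{equation}\label{HZ}
\frac{\Gamma}{v^2}=n^{1/2}w^{p-1/2-2\alpha}\le Z,\qquad n^{2q}H=n^{p-2\alpha}+n^{1/2-2\alpha}w^{p-1/2}\le2Z .
\end{equation}
The argument of $\Phi$ is bounded on its support, so differentiation gives
\[
|J_{nn}|\le\frac Cb\,n^{p-2},\qquad |J_v|\le Cn^{p-\alpha},\qquad |J_{nv}|\le Cn^{p-1-\alpha},\qquad J_{vv}=b\,n^{p-2\alpha}\Phi''\Big(\frac{bv}{n^\alpha}\Big).
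\]
Also $-\Gamma_{nn}=\Gamma/(4n^2)$, $|\Gamma_{nv}|\le C\Gamma/(nv)$ and $|\Gamma_{vv}|\le C\Gamma/v^2$. For all large $b$, these bounds and \eqref{HZ} imply
\begin{equation}\label{Fnn}
\kappa H\le F_{nn}\le CH,\qquad |F_{nv}|+|SF_{nn}|\le C(HZ)^{1/2},\qquad |SF_{nv}|+|\Gamma_{vv}|\le CZ .
\end{equation}

We turn to $F_{vv}$. With $r=p/\alpha>4$, we have $(w^p)_{vv}=r(r-1)w^{p-2\alpha}$. If $bv\le n^\alpha$, then $J_{vv}=2bn^{p-2\alpha}$. Otherwise $n^{p-2\alpha}\le b^{r-2}w^{p-2\alpha}$. In both cases
\[
J_{vv}\ge bn^{p-2\alpha}-Cb^{r-1}w^{p-2\alpha}.
\]
Thus, for $L$ large in terms of $b$,
\[
J_{vv}+L(w^p)_{vv}\ge b\,(n^{p-2\alpha}+w^{p-2\alpha})\ge2^{-p}\,bZ .
\]
Together with \eqref{Fnn}, this yields
\[
Q(\xi,\zeta)\ge\kappa H|\xi|^2-C(HZ)^{1/2}|\xi||\zeta|+(2^{-p}b-C)Z|\zeta|^2 .
\]
We fix $b$ so large that the right side is at least $\frac\kappa2H|\xi|^2+Z|\zeta|^2$, and then fix a corresponding $L\ge2$. If $n\ge w$, then $H\ge n^{p-1}/n$. If $n\le w$, then $H\ge\Gamma/n^2\ge w^{p-1}/n$. Hence $H\ge(W/2)^{p-1}/n$, and \eqref{Qpos} follows.

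Finally, Young's inequality gives $\Gamma\le\frac12n^p+w^p$, so $F\ge\frac12n^p+w^p$. The upper bounds in \eqref{Fsize} hold term by term.
\end{proof}

Given $p>1$, take $F$ from Lemma \ref{entropy} and define
\[
P=\int_\Omega F\,dx,\qquad \cD=\frac{W^{p-1}}{n}|\nabla n|^2+W^{p-2\alpha}|\nabla v|^2,\qquad D=\int_\Omega\cD\,dx,\qquad G=W^{p-\alpha}n .
\]
We leave the dependence on $p$ implicit. Note that $P\ge\kappa$. Since $n\le W$ and $|\nabla W|\le|\nabla n|+\alpha^{-1}W^{1-\alpha}|\nabla v|$, we have
\begin{equation}\label{gradW}
W^{p-2}|\nabla W|^2\le C\cD .
\end{equation}

\begin{prop}\label{energy}
For every $p>1$,
\begin{equation}\label{dP}
P'+\kappa D\le C\int_\Omega G\,dx+CP .
\end{equation}
Moreover, there is $\theta\in(0,1)$ such that
\begin{equation}\label{interp}
P\le C(D+P)^\theta .
\end{equation}
If $p<5\alpha$, one can take $\theta<1/2$.
\end{prop}

\begin{proof}
Inequality \eqref{dP} follows from \eqref{dF}, Lemma \ref{entropy} and $v\le W^\alpha$. Next, let $0<s<3\alpha$ and $\theta=3(p-s)/(3p-s)$. By H\"older's inequality, Proposition \ref{mass} and the embedding $H^1\subset L^6$,
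\[
\int_\Omega W^p\,dx\le\Big(\int_\Omega W^s\,dx\Big)^{1-\theta/3}\Big(\int_\Omega W^{3p}\,dx\Big)^{\theta/3}\le C\|W^{p/2}\|_{H^1}^{2\theta}.
\]
By \eqref{Fsize} and \eqref{gradW}, this gives \eqref{interp}. The condition $\theta<1/2$ is equivalent to $s>3p/5$, and such an $s$ is available when $p<5\alpha$.
\end{proof}

As in \cite{HKY}, the last ingredient is the potential energy
\[
E(t)=\int_\Omega\rho(x,t)\,x_3\,dx .
\]
Conservation of mass gives $|E|\le C$.

\begin{prop}\label{potential}
For every $p>1$,
\begin{equation}\label{dE}
A^2+\frac{E'}{g}\le CD^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Integrating by parts and using \eqref{work}, we get
\[
E'=-gA^2-\int_\Omega\p_3n\,dx+\int_\Omega S\,\p_3v\,dx .
\]
Since $1\le n\le W$, we have $|\nabla n|^2\le n\cD$ and
\[
S^2|\nabla v|^2\le K^2n^{2-2\alpha}W^{2\alpha-p}\cD\le K^2n^{2-p}\cD\le K^2n\cD .
\]
By the Cauchy-Schwarz inequality, the two integrals add up to at most $(1+K)(MD)^{1/2}$ in absolute value. Dividing by $g$ proves \eqref{dE} for either sign of $g$.
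\end{proof}

\section{Partition into the bulk and a boundary layer}

It remains to control the production term $\int_\Omega G\,dx$ in \eqref{dP}. Where the solution has size $W$, chemotaxis and diffusion balance at the length $W^{-q/2}$. For small $\eps>0$, we therefore call $\{\delta\le\eps W^{-q/2}\}$ the boundary layer, and we call its complement in $\Omega$ the bulk. In the bulk, $G$ is controlled by $W^p$ times the potential
\begin{equation}\label{V}
V=\min\big(n^q,\ \delta^\gamma n\big).
\end{equation}
The boundary layer is too thin to contribute much more.

\begin{lem}\label{layer}
For every $p>1$ and all sufficiently small $\eps>0$,
\[
\int_\Omega G\,dx\le C\eps D+C\eps^{-\gamma}\int_\Omega VW^p\,dx,
\]
with $C$ independent of $\eps$.
\end{lem}

\begin{proof}
Let $\eps\le R/2$ and $\sigma=\delta W^{q/2}/\eps$, so that the bulk is $\{\sigma>1\}$. Fix $\chi\in C_c^\infty([0,2))$ with $\chi(s)=s$ on $[0,1]$, and consider the vector field
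\[
X=\eps\,GW^{-q/2}\chi(\sigma)\nabla\delta .
\]
It is supported in $\{\delta\le2\eps\}$, smooth on $\overline\Omega$, and zero on $\p\Omega$. Hence $\int_\Omega\divv X\,dx=0$. Using $|\nabla\delta|=1$ and $\nabla\sigma=\eps^{-1}W^{q/2}\nabla\delta+\frac q2\sigma\nabla W/W$, we obtain
\[
\big|\divv X-G\chi'(\sigma)\big|\le C\eps\,GW^{-q/2}\Big(1+\frac{|\nabla n|}{n}+\frac{|\nabla W|}{W}\Big).
\]
Since $GW^{-q}=W^{p-1}n$, the bound \eqref{gradW} gives
\[
GW^{-q}\Big(\frac{|\nabla n|^2}{n^2}+\frac{|\nabla W|^2}{W^2}\Big)\le C\cD .
\]
Therefore $|\divv X-G\chi'(\sigma)|\le C\eps(G+\cD)$. We integrate and recall that $\chi'=1$ on $[0,1]$:
\[
\int_\Omega G\,dx\le C\int_{\{\sigma>1\}}G\,dx+C\eps\int_\Omega G\,dx+C\eps D .
\]
For small $\eps$, the middle term is absorbed by the left side. In the bulk, $W^{-\alpha}\le(\delta/\eps)^\gamma$ by \eqref{exps}, while $nW^{-\alpha}\le n^q$ holds everywhere. Thus $G\le\eps^{-\gamma}VW^p$ on $\{\sigma>1\}$.
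\end{proof}

\section{Main estimates}

\subsection{Key lemmas}
The results of this subsection do not involve time. They apply to any smooth $n\ge0$ with $\int_\Omega n\,dx=M$ and any smooth vector field $U$ satisfying \eqref{curl}, with $A=\|U\|_{L^2}$. The first one takes the place of the anisotropic Nash inequalities in \cite{HKY,KSa}.

\begin{prop}\label{strat}
If $x\in\Omega$ and $0<3h\le\min(\delta(x),R)$, then
\begin{equation}\label{morrey}
\int_{B(x,h)}n\,dy\le C\big(Ah^{3/2}|\log h|^{1/2}+Mh\big),
\end{equation}
where $C$ depends only on $R$.
\end{prop}

\begin{proof}
Take $x^*$ from \eqref{ball}, so that $|x-x^*|\le R-3h$. Let $\Sigma$ be the intersection of $B(x^*,R-2h)$ with the horizontal plane through $x$. This is a disc containing $x$, and its area satisfies
\begin{equation}\label{area}
|\Sigma|\ge\pi\big((R-2h)^2-(R-3h)^2\big)=\pi h(2R-5h)\ge Rh .
\end{equation}
Fix $\psi\in C_c^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1)$. For $z\in\Sigma$ the ball $B(z,2h)$ lies in $\Omega$, and we set
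\[
n_h(z)=h^{-3}\int\psi\Big(\frac{z-y}{h}\Big)n(y)\,dy .
\]
Write $\nabla'=(\p_1,\p_2)$. By \eqref{curl}, integration by parts and the Cauchy-Schwarz inequality,
\begin{equation}\label{hgrad}
|\nabla'n_h(z)|^2\le Ch^{-5}\int_{B(z,2h)}|U|^2\,dy\le Ch^{-5}A^2 .
\end{equation}
For fixed $y$, the set of $z\in\Sigma$ with $|z-y|<2h$ has area at most $4\pi h^2$. Fubini's theorem then gives
\begin{equation}\label{slice}
\int_\Sigma n_h\,dz\le CMh^{-1},\qquad \int_\Sigma|\nabla'n_h|^2\,dz\le CA^2h^{-3}.
\end{equation}
Now apply \eqref{pot} on $\Sigma$, with $k=2$:
\[
n_h(x)\le\frac1{|\Sigma|}\int_\Sigma n_h\,dz+C\int_\Sigma\frac{|\nabla'n_h(z)|}{|x-z|}\,dz .
\]
By \eqref{area} and \eqref{slice}, the first term is at most $CMh^{-2}$. In the second, the region $|x-z|\le h$ contributes at most $CAh^{-3/2}$ by \eqref{hgrad}. The region $h<|x-z|\le2R\le1$ contributes at most $CAh^{-3/2}|\log h|^{1/2}$, by \eqref{slice} and the Cauchy-Schwarz inequality. Since $\int_{B(x,h)}n\,dy\le h^3n_h(x)$ and $|\log h|\ge1$, we obtain \eqref{morrey}.
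\end{proof}

The weight in \eqref{V} allows us to pass to balls that meet the boundary. Set
\[
\eta=\frac12\Big(\gamma-\frac12\Big).
\]
This number is positive precisely because $\alpha>1/5$, and it is at most $1/12$. We extend $V$ by zero outside $\Omega$. In the next two lemmas the constants depend only on $\Omega$, $\alpha$ and $M$.

\begin{lem}\label{Vmorrey}
For all $x\in\R^3$ and $0<h\le R/6$,
\begin{equation}\label{Vball}
\int_{B(x,h)}V\,dy\le C(1+Ah)\,h^{1+\eta}.
\end{equation}
\end{lem}

\begin{proof}
A ball that meets $\Omega$ lies in a ball of twice the radius centered in $\Omega$. It is thus enough to treat $x\in\Omega$ and $h\le R/3$.

\medskip\noindent\textbf{Case 1.} $\delta(x)\ge3h$. We use $V\le n^q$, Jensen's inequality and \eqref{morrey}. Since $2/q=2+\gamma$,
\[
\int_{B(x,h)}V\,dy\le Ch^3\big(Ah^{-3/2}|\log h|^{1/2}+h^{-2}\big)^q\le Ch\Big[\big(Ah\cdot h^{2\eta}|\log h|^{1/2}\big)^q+h^{2\alpha}\Big].
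\]
This implies \eqref{Vball}, because $(Ah)^q\le1+Ah$, $2q>1$ and $2\alpha>\eta$.

\medskip\noindent\textbf{Case 2.} $\delta(x)<3h$. Then $B(x,h)\cap\Omega$ is the union of the sets
\[
\Lambda_s=B(x,h)\cap\{y\in\Omega: s<\delta(y)\le2s\},\qquad s=2^{1-j}h,\quad j=0,1,2,\dots
\]
By \eqref{collar}, a maximal $(s/3)$-separated subset of $\Lambda_s$ has at most $Ch^2/s^2$ points. The balls of radius $s/3$ around these points cover $\Lambda_s$, and Proposition \ref{strat} applies to each of them. Hence
\[
\int_{\Lambda_s}n\,dy\le CAh^2s^{-1/2}|\log s|^{1/2}+Ch^2s^{-1}.
\]
The left side is also at most $M$. We may therefore replace $h^2s^{-1}$ by $\min(1,h^2s^{-1})$, which is at most $hs^{-1/2}$. As $V\le(2s)^\gamma n$ on $\Lambda_s$, we get
\[
\int_{\Lambda_s}V\,dy\le Ch(1+Ah)\,s^{2\eta}|\log s|^{1/2}\le Ch(1+Ah)\,s^{\eta}.
\]
Summing over $s$ gives \eqref{Vball}.
\end{proof}

Growth conditions such as \eqref{Vball} are classically known to imply trace inequalities \cite{Adams,Fef}. We include the argument, since the power of $A$ matters.

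\begin{lem}\label{form}
For every $\eps>0$ and $\varphi\in H^1(\Omega)$,
\begin{equation}\label{formbd}
\int_\Omega V\varphi^2\,dx\le\eps\|\nabla\varphi\|_{L^2}^2+C(\eps)(1+A^2)\|\varphi\|_{L^2}^2 .
\end{equation}
\end{lem}

\begin{proof}
Extend $\varphi$ to $\R^3$ by an operator that is bounded on both $L^2$ and $H^1$. Let $h=h_0/(1+A)$ with $0<h_0\le R/6$. By Lemma \ref{Vmorrey}, $\int_{B(y,s)}V\,dx\le Cs^{1+\eta}$ for all $y$ and all $s\le h$. Summing over dyadic annuli, we find
\begin{equation}\label{kato}
\int_{B(y,h)}\frac{V(x)}{|x-y|^{1+\eta/2}}\,dx\le Ch^{\eta/2}.
\end{equation}
Apply \eqref{pot} on $B(x,h)$ and then the Cauchy-Schwarz inequality. Since $\int_{B(0,h)}|y|^{-3+\eta/2}\,dy=Ch^{\eta/2}$, for almost every $x$ we have
\[
\varphi(x)^2\le Ch^{-3}\int_{B(x,h)}\varphi^2\,dy+Ch^{\eta/2}\int_{B(x,h)}\frac{|\nabla\varphi(y)|^2}{|x-y|^{1+\eta/2}}\,dy .
\]
Multiply by $V(x)$, integrate, and use Fubini's theorem with \eqref{kato}. This gives
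\[
\int_\Omega V\varphi^2\,dx\le Ch^\eta\big(\|\nabla\varphi\|_{L^2(\Omega)}^2+h^{-2}\|\varphi\|_{L^2(\Omega)}^2\big).
\]
Choosing $h_0$ with $Ch_0^\eta\le\eps$ proves \eqref{formbd}.
\end{proof}

\subsection{Estimate on the growth of the solution}
We return to the solution of \eqref{sys}. The next proposition says that $\log P$ grows at a rate of at most $C(1+A^2)$.

\begin{prop}\label{growth}
Let $p>1$, let $\theta$ be as in Proposition \ref{energy}, and put $Y=D+P$. There is a constant $C_1$ such that
\begin{equation}\label{logP}
(\log P)'+\kappa Y^{1-\theta}\le C_1(1+A^2).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{form} to $\varphi=W^{p/2}$, with $\eps^{1+\gamma}$ in place of $\eps$. By \eqref{gradW} and \eqref{Fsize}, $\|\nabla\varphi\|_{L^2}^2\le CD$ and $\|\varphi\|_{L^2}^2\le CP$. Lemma \ref{layer} then gives
\[
\int_\Omega G\,dx\le C\eps D+C(\eps)(1+A^2)P .
\]
Insert this in \eqref{dP} and fix $\eps$ small. We get $P'+\kappa Y\le C(1+A^2)P$. Now divide by $P$, and note that $Y/P\ge\kappa Y^{1-\theta}$ by \eqref{interp}.
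\end{proof}

\section{Proof of the main theorem}

We use Proposition \ref{growth} twice: with $p$ close to $1$ to control the flow, and then with $p=8$ to control the density.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\alpha>1/5$, we can choose $p\in(1,5\alpha)$, and then $\theta<1/2$. Define
\[
\mathcal L=\log P+\frac{C_1}{g}E .
\]
Adding $C_1$ times \eqref{dE} to \eqref{logP} cancels $A^2$ and leaves
\[
\mathcal L'+\kappa Y^{1-\theta}\le C+CY^{1/2}.
\]
Because $1-\theta>1/2$, Young's inequality gives
\begin{equation}\label{Lyap}
\mathcal L'+Y^{1/2}\le C .
\end{equation}
We have $Y^{1/2}\ge P^{1/2}\ge\log P\ge\mathcal L-C$, since $E$ is bounded. Thus $\mathcal L'+\mathcal L\le C$, and $\mathcal L$ is bounded above on $[0,T_*)$. It is also bounded below, since $P\ge\kappa$. Integrating \eqref{Lyap}, we see that $\int_IY^{1/2}\,dt\le C$ for every interval $I\subset[0,T_*)$ of length at most one. Integrating \eqref{dE} then yields
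\begin{equation}\label{budget}
\int_IA^2\,dt\le C\qquad\text{for all such }I .
\end{equation}

Now take $p=8$, with its own $P$, $Y$ and $\theta$. Since $Y^{1-\theta}\ge P^{1-\theta}\ge(1-\theta)\log P$, inequality \eqref{logP} implies
\[
(\log P)'+\kappa\log P\le C(1+A^2).
\]
By \eqref{budget},
\[
\log P(t)\le|\log P(0)|+C\int_0^te^{-\kappa(t-s)}\big(1+A(s)^2\big)\,ds\le C,\qquad 0\le t<T_* .
\]
As $\|\rho\|_{L^8}^8\le CP$, Corollary \ref{crit} shows that $T_*=\infty$ and that $\|\rho\|_{L^\infty}+\|c\|_{W^{1,8}}$ is uniformly bounded. The embedding $W^{1,8}\subset L^\infty$ completes the proof.
\end{proof}

\end{document}
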